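\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\prA}{\mathfrak{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Promotion on a tensor product of two rectangles]
{A short proof of the uniqueness of promotion on a tensor product of two rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A promotion operator on a crystal of type $A_n$ realizes the rotation of the
affine Dynkin diagram. Bandlow, Schilling and Thi\'ery proved that, for
$n\ge 2$, a tensor product of two crystals of rectangular shape has exactly one
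promotion operator if the rectangles differ, and exactly two, only one of them
connected, if they coincide. We give a short proof with no induction on the
rank. Among the elements where two promotion operators disagree, we examine one
whose weight has maximal norm. For rectangles of different heights this gives a
contradiction. For equal heights it reduces the theorem to one identity for
two-row tableaux on three letters.
\end{abstract}

\maketitle

\section{Introduction}

Rotating the Dynkin diagram of type $A_n^{(1)}$ by one step takes the node $0$
to the node $1$. A crystal of type $A_n$ therefore acquires $0$-arrows once it
is given a map that imitates this rotation. In this paper a crystal of type
$A_n$ is a finite direct sum of crystals $B(\lambda)$, where $B(\lambda)$
consists of the semistandard tableaux of shape $\lambda$ on the letters
$1,\dots,n+1$, with the usual operators $e_i,f_i$ for $1\le i\le n$
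\cite{KN94}. The weight of an element is its content
$\wt=(m_1,\dots,m_{n+1})$, where $m_i$ counts the letters $i$.

\begin{definition}[\cite{BST10}]\label{def.promotion}
A map $\pi$ from a crystal of type $A_n$ to itself is a \emph{promotion
operator} if
\begin{enumerate}
\item it sends elements of weight $(m_1,\dots,m_{n+1})$ to elements of weight
  $(m_{n+1},m_1,\dots,m_n)$;
\item $\pi^{n+1}=\id$;
\item $\pi e_i=e_{i+1}\pi$ and $\pi f_i=f_{i+1}\pi$ for $1\le i<n$.
\end{enumerate}
Adding the operators $e_0=\pi^{-1}e_1\pi$ and $f_0=\pi^{-1}f_1\pi$ gives the
\emph{affine crystal} of $\pi$. We say that $\pi$ is \emph{connected} if the
graph of this affine crystal is connected.
\end{definition}

Write $B(s\omega_r)$ for the crystal of the rectangle with $r$ rows and $s$
columns. On this crystal Sch\"utzenberger's jeu-de-taquin promotion $\prA$
\cite{Sch72} is a promotion operator, and Shimozono \cite{Shi02} showed that
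there is no other. On a tensor product of rectangles, $\prA$ denotes the
\emph{canonical} promotion operator, which acts on each factor separately. For
a tensor square there is an isomorphism
\begin{equation}\label{eq.Psi}
\begin{gathered}
 \Psi\colon B(s\omega_r)\otimes B(s\omega_r)\longrightarrow B_1\oplus B_2,\\
 B_1=B((s-1)\omega_r)\otimes B((s+1)\omega_r),\qquad
 B_2=B(s\omega_{r-1})\otimes B(s\omega_{r+1}).
\end{gathered}
\end{equation}
The canonical operators of $B_1$ and $B_2$ then induce a second promotion
operator $\prA'=\Psi^{-1}\circ\prA\circ\Psi$.

Our purpose is to give a short proof of the following classification.

\begin{theorem}[Bandlow, Schilling and Thi\'ery \cite{BST10}]\label{thm.main}
Let $n\ge2$, $1\le r,r'\le n$ and $s,s'\ge1$, and consider the type $A_n$
crystal $B=B(s'\omega_{r'})\otimes B(s\omega_r)$. For $(s,r)\ne(s',r')$, the
only promotion operator on $B$ is $\prA$. For $(s,r)=(s',r')$, the promotion
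operators on $B$ are $\prA$ and $\prA'$. The operator $\prA$ is connected and
$\prA'$ is not.
\end{theorem}

\begin{remark}
The hypothesis $n\ge2$ is necessary \cite{BST10}. The case $n=1$ is studied by
Denton \cite{Den11}.
\end{remark}

The only earlier proof known to us is the one in \cite{BST10}. It is an
induction on the rank. Both its base case (two rows, $n=2$) and its induction
step reconstruct promotion orbits for one family of tableaux after another. We
follow no orbits. Instead we take two promotion operators and an element of
maximal norm at which they differ. Two short lemmas on tableaux then show that
$r=r'$, which already proves uniqueness for rectangles of different heights.
When $r=r'$, the same element leads to a crystal of two rows with $n=2$. There
only the weights $(p,0,q)$ have to be treated, and one identity suffices.

Several ingredients are borrowed. Restriction to the colors $1,\dots,n-1$,
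duality, the removal of letters that occur in every column, and the counting of
brackets for $n=2$ all appear in \cite{BST10}; we prove them here in the form
needed. Finding extremal elements by maximizing the norm of the weight, and
passing from such elements to their tensor factors, are ideas used by Akasaka
and Kashiwara \cite{AK97} in their work on simple crystals. Beyond standard
facts on tableaux, our only input is that $\prA$ is a promotion operator on a
single rectangle.

Uniqueness of the affine structure on a single Kirillov--Reshetikhin crystal
plays a role in other types as well; see \cite{FSS07,JS26}. Promotion on rigged
configurations, one of the motivations for Theorem~\ref{thm.main}, was settled
by Schilling and Wang \cite{SW10}. We do not address the conjecture of
\cite{BST10} on arbitrary tensor products.

Section~\ref{sec.review} collects the facts about type $A$ crystals that we
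use. Section~\ref{sec.promotion} treats the existence and connectedness of
$\prA$ and $\prA'$. Section~\ref{sec.proof} shows that there are no other
promotion operators.

\section{Background on type $A$ crystals}\label{sec.review}

Throughout, $n\ge2$, the crystal $B$ is as in Theorem~\ref{thm.main}, and
$S=s+s'$. A general reference for the first two subsections is \cite{BS17}.

\subsection{Crystal operations}

We use French notation and read a tableau column by column from left to right,
each column from top to bottom. In $b'\otimes b$ the factor $b'$ is read first.
Regard each letter $i+1$ as an opening bracket and each letter $i$ as a closing
bracket, and match them. The unmatched letters form a word
$i^{\varphi_i}(i+1)^{\eps_i}$. The operator $f_i$ raises the last $i$ of this
word, and $e_i$ lowers its first $i+1$. The number of matched pairs,
$\beta_i=m_{i+1}-\eps_i$, is constant on $i$-strings.

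The \emph{reflection} $\sigma_i$ replaces the unmatched word by
$i^{\eps_i}(i+1)^{\varphi_i}$. It reverses each $i$-string and exchanges $m_i$
with $m_{i+1}$. The bracket rule shows that
\begin{equation}\label{eq.tensor}
 \eps_i(b'\otimes b)=0\iff
 \eps_i(b)=0\ \text{ and }\ \eps_i(b')\le m_i(b)-m_{i+1}(b),
\end{equation}
and that in this case the right factor $c$ of $\sigma_i(b'\otimes b)$ has
\begin{equation}\label{eq.reflect}
 m_i(c)=m_{i+1}(b)+\eps_i(b'),\qquad m_{i+1}(c)=m_i(b)-\eps_i(b').
\end{equation}

An element of a crystal has \emph{shape} $\lambda$ if its connected component
is isomorphic to $B(\lambda)$. We may then view it as a tableau of shape
$\lambda$. Each $B(\lambda)$ carries the \emph{Sch\"utzenberger involution},
which reverses the weight and exchanges $e_i$ with $f_{n+1-i}$.

\subsection{Extremal elements}

Put $J=\{1,\dots,n-1\}$ and $K=\{2,\dots,n\}$. A \emph{$J$-component} is a
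connected component for the arrows with colors in $J$, and an element is
\emph{$J$-highest} if $\eps_i=0$ for all $i\in J$. The \emph{norm} of an
element is the Euclidean norm of its weight. An element is \emph{$J$-extremal}
if it has maximal norm in its $J$-component. We use the same terms for $K$.

The $J$-extremal elements of a $J$-component form one orbit under the
$\sigma_i$ with $i\in J$. The one with $m_1\ge\dots\ge m_n$ is the $J$-highest
element, and all of them satisfy
\begin{equation}\label{eq.extremal}
 \eps_i=\max(0,m_{i+1}-m_i)
\end{equation}
for $i\in J$. The analogous statements hold for $K$.

Concretely, a $J$-component of $B(\lambda)$ consists of the tableaux whose
letters $1,\dots,n$ fill a fixed shape $\mu$, where
$\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for $i\le n$. Such a tableau is
$J$-extremal if and only if $(m_1,\dots,m_n)$ is a rearrangement of $\mu$, and
then each letter $i\le n$ lies in exactly the first $m_i$ columns.

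\subsection{Products of two rectangles}

The next statement is a known case of the Littlewood--Richardson rule
\cite{Oka98}; see also \cite{Ste01}. The order of the factors does not affect
the decomposition, so the assumption $r'\le r$ is harmless.

\begin{proposition}\label{prop.LR}
For $r'\le r$, the crystal $B$ is the sum of one copy of $B(\lambda)$ for each
partition $\lambda$ with at most $\min(n+1,r+r')$ parts such that
\[
 \lambda_i+\lambda_{r+r'+1-i}=S\ \text{ and }\ \lambda_i\ge\max(s,s')
 \quad(i\le r'),\qquad \lambda_i=s\quad(r'<i\le r).
\]
\end{proposition}

\begin{proof}
By \eqref{eq.tensor}, $b'\otimes b$ is a highest weight element when $b$ is
one, $\eps_i(b')=0$ for $i\ne r$, and $\eps_r(b')\le s$. The middle condition
says that the letters $\le r$ of $b'$ form the highest weight tableau of some
shape $\kappa$, and that the other letters form a Littlewood--Richardson
filling of the rest of the rectangle. The rest is a rotated partition, so this
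filling is unique: each column continues with $r+1,r+2,\dots$. Then
$\eps_r(b')=s'-\kappa_{r'}$, and the weight of $b'\otimes b$ is
$(s+\kappa_1,\dots,s+\kappa_r,s'-\kappa_{r'},\dots,s'-\kappa_1)$.
\end{proof}

For $(s,r)=(s',r')$, the shapes with $\lambda_r>s$ are those of $B_1$ and the
shapes with $\lambda_r=s$ are those of $B_2$. This defines the isomorphism
\eqref{eq.Psi}. Here a rectangle of width $0$, or of height $0$ or $n+1$, gives
a crystal with one element.

Let $\alpha_k$ be the simple root with entries $1,-1$ in positions $k,k+1$.

\begin{lemma}\label{lem.shapes}
The crystal $B$ has the following properties.
\begin{enumerate}
\item Distinct $J$-extremal elements of the same weight have distinct shapes.
\item If two shapes differ by a nonzero multiple of $\alpha_k$, then $r=r'=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $B(\lambda)$ occurs at most once in $B$ and has at most one $J$-extremal
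element of a given weight. This gives (1). For (2), assume $r'\le r$. By
Proposition~\ref{prop.LR}, two distinct shapes differ in some row $i\le r'$ and
also in the row $r+r'+1-i>r$. Hence $k\le r'\le r<k+1$.
\end{proof}

\subsection{Consequences of the promotion axioms}

A promotion operator $\pi$ is a bijection that preserves norms and satisfies
$\pi\sigma_i=\sigma_{i+1}\pi$ for $i\in J$. It maps $J$-components onto
$K$-components, and hence $J$-extremal elements to $K$-extremal ones. Its value
at one element determines it on the $J$-component of that element. Finally,
$\pi^{n-1}e_1=e_n\pi^{n-1}$ and $\pi^{n-1}=\pi^{-2}$, so
\begin{equation}\label{eq.wrap}
 \pi^2e_n=e_1\pi^2,\qquad\text{and hence}\qquad \eps_1(\pi^2b)=\eps_n(b).
\end{equation}

\begin{lemma}\label{lem.dual}
The crystals $B(s'\omega_n)\otimes B(s\omega_n)$ and
$B(s\omega_1)\otimes B(s'\omega_1)$ have the same number of promotion
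operators.
\end{lemma}

\begin{proof}
Replace each column of height $n$ by the letter it omits, and reverse the order
of the $S$ columns. This bijection replaces $m_i$ by $S-m_i$, and by the
bracket rule it exchanges $e_i$ with $f_i$. Conjugation by it therefore
preserves the three conditions of Definition~\ref{def.promotion}.
\end{proof}

\section{The operators $\prA$ and $\prA'$}\label{sec.promotion}

We take from \cite{Shi02} the fact that $\prA$ satisfies
Definition~\ref{def.promotion} on each $B(s\omega_r)$. Its description by
jeu-de-taquin will not be needed. The next lemma is known (for connectedness
see \cite{AK97,FSS07}), and we include the short argument.

\begin{lemma}\label{lem.existence}
The map $\prA$ is a connected promotion operator on $B$. If $(s,r)=(s',r')$,
then $\prA'$ is a disconnected promotion operator; in particular
$\prA'\ne\prA$.
\end{lemma}

\begin{proof}
The factor of $b'\otimes b$ on which $e_i$ or $f_i$ acts depends only on
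$\eps_i(b')$ and $\varphi_i(b)$. So the conditions of
Definition~\ref{def.promotion} pass from the factors to the product. This
applies to $B$, $B_1$ and $B_2$, so $\prA$ and $\prA'$ are promotion operators.
The latter preserves both summands in \eqref{eq.Psi}, so it is disconnected.

By \eqref{eq.wrap}, $\prA\,e_i=e_{i+1}\prA$ for all $i$ modulo $n+1$, so $\prA$
permutes the components of its affine crystal. Each component contains a
highest weight element $b'\otimes b$, and $b$ has weight $(s^r,0^{n+1-r})$ by
\eqref{eq.tensor}. In $\prA^{-r}(b'\otimes b)=c'\otimes c$, the factor $c$ is
thus the lowest weight element. Hence $f_1,\dots,f_n$ act on the left factor,
and they lead to the product of the two lowest weight elements. So $\prA^{-r}$
sends all components to the same one, and there is only one.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

\subsection{Outline}

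For $r=r'$, call a $J$-component of $B$ \emph{special} if its $J$-highest
element has weight
\[
 (S^{r-1},p,0^{n-r},q)\qquad\text{with } p\ge q,
\]
where exponents denote repetition. In Sections~\ref{sec.rows}
and~\ref{sec.special} we show that a promotion operator can act on the special
components in only one way if $s\ne s'$, and in at most two ways if $s=s'$.
Sections~\ref{sec.doubly} and~\ref{sec.critical}, which are independent of
this, contain the extremal argument and settle the case $r\ne r'$. In
Section~\ref{sec.equal} we show that for $r=r'$ the special components
determine the operator.

\subsection{Two rows, $n=2$}\label{sec.rows}

Let $T=B(s'\omega_1)\otimes B(s\omega_1)$ in type $A_2$, and let $T_0$ be the
set of its elements whose weight has the form $(p,0,q)$ with $p\ge q$.

\begin{proposition}\label{prop.rows}
Consider the bijections $\rho$ of $T$ that shift the weight as in
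Definition~\ref{def.promotion}(1) and satisfy
\begin{equation}\label{eq.rho}
 \rho e_1=e_2\rho,\qquad \rho^2e_2=e_1\rho^2.
\end{equation}
They have at most one restriction to $T_0$ if $s\ne s'$, and at most two if
$s=s'$.
\end{proposition}

\begin{proof}
Put $\ell=\min(s,s')$ and view $T$ as the set of tableaux of the shapes
$(S-d,d)$ with $0\le d\le\ell$. Let $d_2$ be the length of the second row. This
row is $2^{\beta_1}3^{d_2-\beta_1}$, and its $3$s are matched as far as
possible with the $m_2-\beta_1$ letters $2$ of the first row. Thus
$\beta_1+\beta_2=\min(d_2,m_2)$.

Using \eqref{eq.rho}, define
\begin{gather*}
 d_1=d_2\circ\rho,\qquad d_3=d_2\circ\rho^{-1},\\
 \beta_0=\beta_1\circ\rho=\beta_2\circ\rho^{-1},\qquad
 \sigma_0=\rho^{-1}\sigma_1\rho=\rho\sigma_2\rho^{-1}.
\end{gather*}
Then $d_1$ is constant on $1$-strings and $d_3$ is constant on $2$-strings. The
map $\sigma_0$ exchanges $m_1$ with $m_3$ and preserves $d_1$, $d_3$ and
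$\beta_0$. Evaluating the identity above at $\rho t$, $t$ and $\rho^{-1}t$, we
find that every $t\in T$ satisfies
\begin{equation}\label{eq.triangle}
\begin{aligned}
 \beta_0+\beta_1&=\min(d_1,m_1),\\
 \beta_1+\beta_2&=\min(d_2,m_2),\\
 \beta_2+\beta_0&=\min(d_3,m_3).
\end{aligned}
\end{equation}

Fix $p\ge q\ge0$ with $p+q=S$, and put $D=\min(q,\ell)$. The elements with
$m_3=q$ and $\beta_1=0$ are the tableaux $t_{d,j}$ with first row
$1^{p-j}2^j3^{q-d}$ and second row $3^d$, for $0\le d\le D$ and $0\le j\le p$.
For fixed $d$ they form a $1$-string, so $\tau(d)=d_1(t_{d,j})$ does not depend
on $j$. The elements of weight $(p,0,q)$ are indexed by
$d_2\in\{0,\dots,D\}$, and so are those of weight $(q,p,0)$. Hence $\tau$ is a
permutation of $\{0,\dots,D\}$, and it determines $\rho$ in weight $(p,0,q)$.
By \eqref{eq.triangle},
\begin{equation}\label{eq.string}
 \beta_0(t_{d,j})=\min(\tau(d),p-j),\qquad \beta_2(t_{d,j})=\min(d,j).
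\end{equation}

\emph{Case 1: $p>D$.} The third equation of \eqref{eq.triangle} at $t_{d,d}$
reads
\[
 \min(d+\tau(d),p)=\min(d_3,q)\le D.
\]
So $d+\tau(d)\le D$ for all $d$, and summing over $d$ forces $\tau(d)=D-d$.

\emph{Case 2: $p\le D$.} This happens only for $p=q=s=s'$. The one-row tableaux
$z_a=1^s2^{s-a}3^a$ with $0\le a<s$ lie on one $2$-string, so $c=d_3(z_a)\le s$
does not depend on $a$. Case~1 for the pair $(2s-a,a)$ and \eqref{eq.string}
give $d_1(z_a)=\beta_0(z_a)=a$. Thus $\sigma_0z_a$ has weight $(a,s-a,s)$, with
$d_1=\beta_0=a$ and $d_3=c$. By \eqref{eq.triangle} it has $\beta_1=0$ and
$\beta_2=c-a$. It is therefore the tableau $t_{d,s-a}$ with $\tau(d)=a$, and
\eqref{eq.string} yields
\[
 \min(\tau^{-1}(a),s-a)=c-a\qquad(0\le a<s).
\]
Taking $a=s-1$ shows that $c\ge s-1$. If $c=s-1$, then $\tau^{-1}(a)=s-1-a$ for
$a<s$, and so $\tau(s)=s$. If $c=s$, then $\tau^{-1}(a)\ge s-a$ for
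$0\le a\le s$, and summing forces equality. This leaves at most two choices for
$\tau$.
\end{proof}

\subsection{Special components}\label{sec.special}

\begin{proposition}\label{prop.special}
Let $r=r'<n$. The promotion operators on $B$ have at most one restriction to
the union of the special components if $s\ne s'$, and at most two if $s=s'$.
\end{proposition}

\begin{proof}
For $k=0,1,2$, define $\phi_k\colon T\to B$ by replacing each letter $x$ in
either factor by the column whose set of entries is
$\{k+1,\dots,k+r-1\}\cup\{\hat x\}$. Here $\hat x=x$ if $x\le k$, and
$\hat x=x+n-2$ otherwise. Put $\iota=(S^{r-1},0^{n-1-r})$. The maps
$\phi_0,\phi_1,\phi_2$ send the weight $(w_1,w_2,w_3)$ to
\[
 (\iota,w_1,w_2,w_3),\qquad (w_1,\iota,w_2,w_3),\qquad (w_1,w_2,\iota,w_3),
\]
respectively. A letter that occurs $S$ times occurs in every column, so each
$\phi_k$ is a bijection onto the set of all elements of $B$ with weight of the
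corresponding form. The bracket rule gives
\begin{equation}\label{eq.phi}
 \phi_0e_1=e_{n-1}\phi_0,\quad \phi_0e_2=e_n\phi_0,\quad
 \phi_1e_2=e_n\phi_1,\quad \phi_2e_1=e_1\phi_2.
\end{equation}
It also shows that if the letter $i$ occurs in every column or in none, then
$\sigma_i$ applies the transposition $(i,i+1)$ to the set of entries of each
column. Therefore $\phi_1=\sigma_1\cdots\sigma_{n-2}\phi_0$ and
$\phi_2=\sigma_2\cdots\sigma_{n-1}\phi_1$.

Let $\pi$ be a promotion operator on $B$. Comparing weights, we see that
$\pi\phi_0=\phi_1\rho$ for a weight-shifting bijection $\rho$ of $T$. Then
\[
 \pi\phi_1=\sigma_2\cdots\sigma_{n-1}\pi\phi_0=\phi_2\rho,
 \qquad\text{so}\qquad \pi^2\phi_0=\phi_2\rho^2.
\]
Compose the relations $\pi e_{n-1}=e_n\pi$ and $\pi^2e_n=e_1\pi^2$ with
$\phi_0$. By \eqref{eq.phi} they become \eqref{eq.rho}, so
Proposition~\ref{prop.rows} applies to $\rho$. Finally, each special component
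contains an element of weight $(\iota,p,0,q)$ with $p\ge q$, that is, an
element of $\phi_0(T_0)$. So the restriction of $\rho$ to $T_0$ determines
$\pi$ on all special components.
\end{proof}

\subsection{Doubly extremal elements}\label{sec.doubly}

The shape of a $J$-component can be read from the values of $\eps_n$ on its
extremal elements.

\begin{lemma}\label{lem.partial}
Let $t$ be $J$-extremal of shape $\lambda$, let $\mu$ be the decreasing
rearrangement of $(m_1(t),\dots,m_n(t))$, and suppose that $m_n(t)=\mu_k$. Then
\[
 \eps_n(t)=(\lambda_1+\dots+\lambda_k)-(\mu_1+\dots+\mu_k).
\]
\end{lemma}

\begin{proof}
View $t$ as a tableau of shape $\lambda$. The letter $n$ lies in exactly the
first $\mu_k$ columns. An $n+1$ in one of these columns is matched with the $n$
below it, and an $n+1$ further right is unmatched. The letters $n+1$ fill the
horizontal strip $\lambda/\mu$, whose cells to the right of column $\mu_k$ are
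exactly its cells in rows $1,\dots,k$.
\end{proof}

Call an element \emph{doubly extremal} if it is both $J$-extremal and
$K$-extremal. The weight of such an element nearly determines its shape. For a
weakly decreasing sequence $\nu=(\nu_1,\dots,\nu_{n-1})$, we set
$\nu_0=\infty$ and $\nu_n=0$.

\begin{lemma}\label{lem.doubly}
Let $u,\tilde u$ be doubly extremal of the same weight $(m_1,\dots,m_{n+1})$,
let $\nu$ be the decreasing rearrangement of $(m_2,\dots,m_n)$, and let
$1\le j\le n$. If $m_1$ or $m_{n+1}$ lies in the interval $[\nu_j,\nu_{j-1}]$,
then the shapes of $u$ and $\tilde u$ differ by a multiple of $\alpha_j$.
\end{lemma}

\begin{proof}
The Sch\"utzenberger involution preserves shapes and double extremality, so we
may assume that $m_1$ lies in the interval. The decreasing rearrangement of
$(m_1,\dots,m_n)$ is then
$\mu=(\nu_1,\dots,\nu_{j-1},m_1,\nu_j,\dots,\nu_{n-1})$.

Let $k\le n$ with $k\ne j$. Then $\mu_k$ is one of $m_2,\dots,m_n$, and
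reflections $\sigma_i$ with $i\in J\cap K$ move it to position $n$. They
preserve the shape $\lambda$ of $u$ and its double extremality. Compute
$\eps_n$ of the resulting element once by Lemma~\ref{lem.partial} and once by
\eqref{eq.extremal} for $K$. This gives
\[
 \lambda_1+\dots+\lambda_k=\mu_1+\dots+\mu_k+\max(0,m_{n+1}-\mu_k).
\]
The same formula holds for $\tilde u$, and the two shapes have the same size.
So all their partial sums agree, except possibly the $j$th.
\end{proof}

\subsection{Comparing two promotion operators}\label{sec.critical}

Let $\pi\ne\pi'$ be promotion operators on $B$. The permutation
$h=(\pi')^{-1}\pi$ preserves weights and commutes with $e_i,f_i$ for $i\in J$.
Hence
\[
 X=\{b\in B\mid \pi b\ne\pi'b\}=\{b\in B\mid hb\ne b\}
\]
is a nonempty union of $J$-components. Call the elements of maximal norm in $X$
\emph{critical}. They are $J$-extremal, and they are permuted by the $\sigma_i$
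with $i\in J$. In particular, some critical element is $J$-highest.

\begin{proposition}\label{prop.critical}
If $B$ has two distinct promotion operators $\pi,\pi'$, then $r=r'$. Moreover,
let $v$ be any critical $J$-highest element, write
\[
 \wt(v)=(\nu_1,\dots,\nu_{r-1},p,\nu_r,\dots,\nu_{n-1},q),
\]
and put $u=\pi\sigma_{n-1}\cdots\sigma_rv$. Then:
\begin{enumerate}
\item $u$ is critical and doubly extremal of weight $(q,\nu,p)$, and both $p$
  and $q$ lie in $[\nu_r,\nu_{r-1}]$;
\item there is a critical doubly extremal element $\tilde u$ of the same weight
  whose shape differs from that of $u$ by a nonzero multiple of $\alpha_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\wt(v)=(\mu,q)$. By Lemma~\ref{lem.shapes}(1), the shapes of $v$ and $hv$
are distinct, so their $k$th partial sums differ for some $k\le n$. We will see
that $k=r$. For now put $p=\mu_k$, and let $\nu$ be $\mu$ with its $k$th entry
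removed. The element $y=\sigma_{n-1}\cdots\sigma_kv$ is $J$-extremal of weight
$(\nu,p,q)$, and so is every element of the finite cycle $y,hy,h^2y,\dots$. By
Lemma~\ref{lem.partial},
\[
 \eps_n(y)\ne\eps_n(hy).
\]
The value of $\eps_n$ must change again along the cycle, so some other element
$\tilde y$ of the cycle satisfies the same inequality.

Put $u=\pi y=\pi'hy$. By \eqref{eq.wrap}, applied to $\pi$ and to $\pi'$,
\[
 \eps_1(\pi u)=\eps_n(y)\ne\eps_n(hy)=\eps_1(\pi'u).
\]
So $u\in X$. Since $u$ has the same norm as $v$, it is critical, and hence
$J$-extremal. It is also $K$-extremal, because $y$ is $J$-extremal. The same
holds for $\tilde u=\pi\tilde y$.

Thus $u$ and $\tilde u$ are distinct doubly extremal elements of weight
$(q,\nu,p)$. Their shapes are distinct by Lemma~\ref{lem.shapes}(1). We have
$p\in[\nu_k,\nu_{k-1}]$, and we can choose $j$ with $q\in[\nu_j,\nu_{j-1}]$. By
Lemma~\ref{lem.doubly}, the difference of the shapes is a multiple of both
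$\alpha_k$ and $\alpha_j$. Lemma~\ref{lem.shapes}(2) now gives $r=r'=k=j$,
which proves all the claims.
\end{proof}

\begin{remark}
Until its last sentence, this proof uses only that $B$ is multiplicity-free. So
a multiplicity-free crystal of type $A_n$ has at most one promotion operator
unless two of its shapes differ by a nonzero multiple of a simple root.
\end{remark}

\subsection{Rectangles of equal height}\label{sec.equal}

\begin{proposition}\label{prop.equal}
Let $r=r'$. Let $\pi=\prA$, or let $s=s'$ and $\pi=\prA'$. Then every promotion
operator $\pi'\ne\pi$ differs from $\pi$ on a special component.
\end{proposition}

\begin{proof}
Proposition~\ref{prop.critical} provides a critical doubly extremal element
$x$. After renaming, its weight is $(p,\nu,q)$ with $\nu$ weakly decreasing and
$p,q\in[\nu_r,\nu_{r-1}]$. If $\pi=\prA'$, identify $B$ with $B_1\oplus B_2$.
All shapes of $B_2$ have $\lambda_r=s$, so part~(2) of that proposition lets us
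choose $x$ in $B_1$. In either case $x$ lies in a summand
$B(a'\omega_r)\otimes B(a\omega_r)$ with $a+a'=S$, on which $\pi$ acts by
$\prA$ on each factor. We work in this summand.

The element $v=\sigma_{r-1}\cdots\sigma_1x$ is critical and $J$-highest. By
Proposition~\ref{prop.critical}(1), $u=\pi\sigma_{n-1}\cdots\sigma_rv$ is
critical of weight $(q,\nu,p)$. Since $q\in[\nu_r,\nu_{r-1}]$, sorting the
weights of $u$ and $x$ shows that
\begin{align*}
 v^*&=(\sigma_{r-1}\cdots\sigma_1)\,\pi\,(\sigma_{n-1}\cdots\sigma_r)\,v
   &&\text{is critical and $J$-highest},\\
 x^*&=(\sigma_{r+1}\cdots\sigma_n)(\sigma_1\cdots\sigma_{r-1})\,v
   &&\text{is $K$-highest}.
\end{align*}
By \eqref{eq.tensor}, the right factors of $v$ and $v^*$ are $J$-highest, and
that of $x^*$ is $K$-highest. The $J$-highest elements of $B(a\omega_r)$, and
their images under $\prA$, which are the $K$-highest elements, have weights of
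the respective forms
\begin{equation}\label{eq.rectangle}
 (a^{r-1},c,0^{n-r},a-c)\qquad\text{and}\qquad(a-c,a^{r-1},c,0^{n-r}).
\end{equation}

Write $v=b'\otimes b$. We claim that $\eps_i(b')=0$ for every $i\in J$.
\begin{itemize}
\item Let $i\ne r-1,r$. Then $m_i(b)=m_{i+1}(b)$, and \eqref{eq.tensor} gives
  the claim.
\item Let $i=r-1$. By \eqref{eq.reflect}, the right factor of $\sigma_{r-1}v$
  has $a-\eps_i(b')$ letters $r$. The remaining reflections leading to $x^*$ do
  not affect this letter. By \eqref{eq.rectangle}, the right factor of $x^*$
  has $a$ letters $r$.
\item Let $i=r$. By \eqref{eq.reflect}, the right factor of $\sigma_rv$ has
  $\eps_i(b')$ letters $r$. So does that of $\sigma_{n-1}\cdots\sigma_rv$.
  Hence the right factors of $u$ and $v^*$ have $\eps_i(b')$ letters $r+1$. By
  \eqref{eq.rectangle}, the right factor of $v^*$ has none.
\end{itemize}
So both factors of $v$ are $J$-highest, and \eqref{eq.rectangle}, applied to
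each of them, gives $\nu=(S^{r-1},0^{n-r})$. The $J$-highest elements
$v,v^*\in X$ thus have weights $(S^{r-1},p,0^{n-r},q)$ and
$(S^{r-1},q,0^{n-r},p)$. One of them lies in a special component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.existence}, it remains to show that $B$ has at most one
promotion operator if $(s,r)\ne(s',r')$, and at most two otherwise. For
$r\ne r'$ this is Proposition~\ref{prop.critical}. Let $r=r'$. By
Lemma~\ref{lem.dual}, and since $n\ge2$, we may assume that $r<n$. Let $\pi'$
be a promotion operator on $B$.

If $s\ne s'$, then $\pi'$ agrees with $\prA$ on the special components by
Proposition~\ref{prop.special}, so $\pi'=\prA$ by
Proposition~\ref{prop.equal}.

If $s=s'$, then $\prA\ne\prA'$, so their restrictions to the special components
differ by Proposition~\ref{prop.equal}. By Proposition~\ref{prop.special},
$\pi'$ has the same restriction as one of them, and by
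Proposition~\ref{prop.equal} it equals that one.
\end{proof}

\end{document}
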